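\documentclass[10pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[BGK model with velocity dependent collision frequency]{Cauchy problem for the BGK model with velocity dependent collision frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global, energy conserving weak solutions of the BGK model with velocity dependent collision frequency for all data of finite mass, energy and entropy. The frequency has a bounded prefactor and may behave like any power $\gamma\in(-5,2)$ of the peculiar speed. We also prove the propagation of weighted $L^\infty$ bounds and a uniqueness theorem for large data.
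\end{abstract}

\maketitle

\section{Introduction}
The rate at which a molecule collides depends on how fast it moves through the surrounding gas. For hard spheres this rate grows linearly with the speed, and for charged particles it decays like the inverse cube. The BGK model \cite{BGK} assigns one rate to all molecules, and as a result its Prandtl number is $1$ instead of about $2/3$. One remedy is to make the target of the relaxation anisotropic, which leads to the ellipsoidal model \cite{ALPP,Hol}. The other is to restore the velocity dependence of the rate. This was done by Bouchut and Perthame \cite{BP} and by Struchtrup \cite{St}, and leads to
\begin{align}\label{BGK}
\begin{split}
\partial_tf+v\cdot\nabla_xf&=\nu_f\big(\G(f)-f\big),\\
f(0,x,v)&=f_0(x,v).
\end{split}
\end{align}
Here $f(t,x,v)\geq0$ is the density of molecules at $(x,v)\in\TT^3\times\R^3$ at time $t\geq 0$. Writing $\av{g}=\int_{\R^3}g\,dv$, we define the local density, bulk velocity and temperature by
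\[
\rho=\av{f},\qquad \rho U=\av{vf},\qquad 3\rho T=\av{|v-U|^2f}.
\]
The collision frequency is
\[
\nu_f=A(\rho,T)\,\lambda_f,\qquad \lambda_f(v)=\lambda\Big(\frac{v-U}{\sqrt T}\Big).
\]
Throughout, the profile $\lambda$ and the prefactor $A$ satisfy the following hypotheses.
\begin{itemize}
\item[(H1)] $\lambda$ is locally Lipschitz on $\R^3$ and, for some $-5<\gamma<2$ and $c,C>0$,
\[
c(1+|\xi|)^\gamma\leq\lambda(\xi)\leq C(1+|\xi|)^\gamma,\qquad |\nabla\lambda(\xi)|\leq C(1+|\xi|)^{\gamma-1}.
\]
\item[(H2)] $A$ is positive, bounded and locally Lipschitz on $(0,\infty)^2$.
\end{itemize}
Hypothesis (H1) covers the profiles $\int|\xi-\zeta|^\gamma e^{-|\zeta|^2/2}d\zeta$, $-3<\gamma\leq1$, of hard spheres and of cutoff hard and soft potentials. It also covers the plasma profile $(\delta+|\xi|^3)^{-1}$, $\delta>0$, and bounded profiles tuned to a given Prandtl number.

Relaxation to the local Maxwellian at the rate $\nu_f$ would violate the conservation laws. The target is therefore another Gaussian,
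\[
\G(f)=a\exp\Big(-\frac{|v-w|^2}{2\theta}\Big),
\]
whose parameters $a>0$, $w\in\R^3$, $\theta>0$ are determined implicitly by
\begin{align}\label{cancel}
\av{\lambda_f\,(1,v,|v|^2)\big(\G(f)-f\big)}=0.
\end{align}
In other words, $\lambda_f\G(f)$ and $\lambda_ff$ share the weighted density $m$, velocity $V$ and temperature $S$ given by
\[
m=\av{\lambda_ff},\qquad mV=\av{v\lambda_ff},\qquad 3mS=\av{|v-V|^2\lambda_ff}.
\]
Note that for $\gamma>0$ the temperature $S$ involves a moment of order $2+\gamma$, which the energy does not control.

The identities \eqref{cancel} express the conservation of mass, momentum and energy. Since $\ln\G(f)$ is a combination of $1,v,|v|^2$, they also give, formally,
\[
\frac{d}{dt}\int_{\TT^3}\av{f\ln f}dx=-\int_{\TT^3}D(f)\,dx,\qquad D(f)=\av{\nu_f\big(f-\G(f)\big)\ln\frac{f}{\G(f)}}\geq0.
\]

\section{Main result}
Let $\gamma_+=\max\{\gamma,0\}$. A function $f\geq0$ of $v$ is called \emph{admissible} if
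\[
0<\av{(1+|v|)^{2+\gamma_+}f}<\infty .
\]
By Lemma \ref{equiv} below, $\G(f)$ is then well defined and $\av{\nu_f\G(f)}=\av{\nu_ff}\leq C\rho$. When $\rho=0$ we set $\nu_f=\G(f)=0$.

\begin{definition}
A nonnegative $f\in C([0,\infty);L^1(\TT^3\times\R^3))$ with locally bounded energy is a weak solution of \eqref{BGK} if $f(0)=f_0$, the function $f(t,x,\cdot)$ is admissible or zero for almost every $(t,x)$, and the equation holds in the sense of distributions.
\end{definition}

We use the norm
\[
\|f\|_{q}=\operatorname*{ess\,sup}\,(1+|v|)^q|f|,
\]
the supremum being over $v$, and also over $x$ when $f$ depends on $x$. Our first result is the following.

\begin{theorem}\label{Exist}
Assume \textup{(H1)} and \textup{(H2)}. Let $f_0\geq0$ satisfy
\[
\int_{\TT^3\times\R^3}f_0\big(1+|v|^2+|\ln f_0|\big)dxdv<\infty.
\]
Then \eqref{BGK} has a global weak solution with the following properties for all $t\geq0$.
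\begin{enumerate}
\item Mass, momentum and energy are conserved:
\[
\int_{\TT^3}\av{(1,v,|v|^2)f(t)}dx=\int_{\TT^3}\av{(1,v,|v|^2)f_0}dx.
\]
The local conservation laws of mass and momentum hold in the sense of distributions.
\item The entropy inequality holds:
\[
\int_{\TT^3}\av{f(t)\ln f(t)}dx+\int_0^t\!\!\int_{\TT^3}D(f)\,dxds\leq\int_{\TT^3}\av{f_0\ln f_0}dx.
\]
\item For every $q>5+\gamma_+$, we have $\|f(t)\|_q\leq e^{C_1t}\|f_0\|_q$, where $C_1$ depends only on $q$, $\lambda$ and $\sup A$.
\item For every $k>2$, we have $\int\av{|v|^kf(t)}dx\leq e^{C_kt}\int\av{|v|^kf_0}dx$. If the right side is finite for some $k>3$, the local conservation law of energy holds as well.
\end{enumerate}
\end{theorem}

The second result concerns uniqueness.

\begin{theorem}\label{Unique}
Assume \textup{(H1)} and \textup{(H2)}. If $\gamma>0$, assume also that
\begin{align}\label{low}
A(\rho,T)\leq C\rho T^{\gamma/2}.
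\end{align}
Let $q>5+\gamma_+$, and let $f_0\geq0$ satisfy
\begin{align}\label{data}
\|f_0\|_q<\infty,\qquad \operatorname*{ess\,inf}_{[0,t_*]\times\TT^3}\int_{\R^3}f_0(x-tv,v)\,dv>0\quad\text{for every }t_*>0.
\end{align}
Then \eqref{BGK} has exactly one weak solution for which $\|f(t)\|_q$ is locally bounded. It satisfies the global conservation laws in \textup{(1)}, the relation \textup{(2)} with equality, and the bound \textup{(3)} for this $q$. The fields $\rho$, $\rho^{-1}$, $U$, $T$, $T^{-1}$ are bounded on $[0,t_*]\times\TT^3$ for every $t_*$.
\end{theorem}

\begin{remark}
The range of $q$ is the natural one: for $q\leq5+\gamma_+$, a function with $\|f\|_q<\infty$ need not be admissible. The right side of \eqref{low} is the physical prefactor of a gas with exponent $\gamma$. For instance, Theorem \ref{Unique} applies to hard spheres with $A=\min\{\rho\sqrt T,K\}$ for any $K>0$. The cases which our hypotheses leave out are discussed in Section 8.
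\end{remark}

For $\lambda\equiv1$ and $A\equiv1$, weak solutions were constructed by Perthame \cite{Per}. Uniqueness in weighted $L^\infty$ spaces is due to Perthame and Pulvirenti \cite{PP}, and to Mischler \cite{Mis} in the whole space. The $L^\infty$ theory was extended to the ellipsoidal model by Yun \cite{Yun}, and to its polyatomic version by Park and Yun \cite{PY}. More recent work treats frequencies depending on $\rho$ and $T$, near vacuum \cite{SPY} or for large data in a slab \cite{CS}, and the long time behavior of large solutions \cite{BKLY,Lee}. In all of these papers the frequency is independent of $v$.

Linearized models with velocity dependent frequency are classical \cite{Cer}. For the nonlinear model, the H-theorem and the Chapman--Enskog expansion are in \cite{BP,St}. The unique solvability of \eqref{cancel} is treated in \cite{BP} and, for mixtures, in \cite{H1}. Numerical studies include \cite{H2,MS}. To our knowledge, no global existence theorem for the spatially inhomogeneous problem \eqref{BGK} with large data was known for any nonconstant $\lambda$. Theorems \ref{Exist} and \ref{Unique} are the counterparts for this model of the theorems of \cite{Per} and \cite{PP}.

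We start from the method of \cite{PP} in the form given to it by Park and Yun \cite{PY}. They show that the temperatures entering the target are equivalent to the true temperature, and they estimate the macroscopic fields by splitting the velocity space at a well chosen radius. This bounds the target by $C\|f\|_q$ and makes it Lipschitz continuous in $f$.

In our model only one half of the equivalence survives. For $\gamma>0$ the ratio $S/T$ is unbounded, and so is the frequency on the bulk of the target. We replace the missing half by an interpolation inequality for $S/T$ (Lemma \ref{ratio}). It shows that a large ratio makes the target small, so that the loss term absorbs the gain term (Proposition \ref{gain}). A similar splitting in $L^1$ gives an inequality for the energy of fast particles (Proposition \ref{tail}). It plays the part of Povzner's inequality in the homogeneous Boltzmann theory \cite{MW,Pov}, and it yields the compactness of $S$ although no moment above the energy is assumed. The rest of the compactness argument follows \cite{DL,Per}.

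We use the following conventions.
\begin{itemize}
\item The positive constants $c$, $C$ may change from line to line. Unless we say otherwise, they depend only on $\lambda$, $\sup A$ and the exponent $q$ or $k$ in use.
\item We write $E=T+|U|^2$, so that $\rho E\leq\av{|v|^2f}\leq3\rho E$.
\item We write $\xi=(v-U)/\sqrt T$, so that $\av{|\xi|^2f}=3\rho$.
\end{itemize}

Section 3 compares the weighted fields with the ordinary ones. In Section 4 we bound the gain term and set up the solution space. Section 5 proves the Lipschitz estimates, and Section 6 the estimate for fast particles. Both theorems are proved in Section 7. Section 8 examines the limits of the hypotheses. A lemma on weighted Gaussians is proved in the appendix.

\section{Estimates on macroscopic fields}
For $(w,\theta)\in\R^3\times(0,\infty)$, consider the probability density
\[
p(\xi)=\frac1Z\lambda(\xi)e^{-|\xi-w|^2/2\theta},\qquad Z=\int_{\R^3}\lambda(\xi)e^{-|\xi-w|^2/2\theta}d\xi,
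\]
and set $\bar\xi=\int\xi p\,d\xi$ and $3\sigma=\int|\xi-\bar\xi|^2p\,d\xi$. The next lemma is proved in the appendix.

\begin{lemma}\label{gauss}
\textup{(1)} The map $(w,\theta)\mapsto(\bar\xi,\sigma)$ is a smooth diffeomorphism of $\R^3\times(0,\infty)$ onto itself.

\textup{(2)} If $\gamma\geq0$, then
\[
p\leq C\sigma^{-3/2}e^{-c|\xi-\bar\xi|^2/\sigma},\qquad p/\lambda\leq C\sigma^{-(3+\gamma)/2}e^{-c|\xi-\bar\xi|^2/\sigma}.
\]
If $\gamma<0$ and $|\bar\xi|^2+3\sigma\leq K$, the first inequality holds with constants that depend also on $K$.
\end{lemma}

\begin{lemma}\label{equiv}
Let $f$ be admissible.
\begin{enumerate}
\item We have $c\rho\leq m\leq C\rho$.
\item If $\gamma\geq0$, then $T+|V-U|^2\leq CS$. If $\gamma\leq0$, then $S+|V-U|^2\leq CT$.
\item There is a unique Gaussian $\G(f)$ satisfying \eqref{cancel}. Its parameters are smooth functions of $(U,T,m,V,S)$, and
\begin{align}\label{G1}
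\lambda_f\G(f)\leq C\rho S^{-3/2}e^{-c|v-V|^2/S}.
\end{align}
If $\gamma\geq0$, we also have
\begin{align}\label{G2}
\G(f)\leq C(T/S)^{\gamma/2}\rho S^{-3/2}e^{-c|v-V|^2/S}.
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The upper bound follows from $\lambda\leq C(1+|\xi|^2)$. By Chebyshev's inequality, at least half of the mass of $f$ lies in $\{|\xi|\leq\sqrt6\}$. Since $\lambda\geq c$ there, the lower bound follows.

(2) If $\gamma\geq0$, then $\lambda\geq c$, and
\[
3mS\geq c\av{|v-V|^2f}=c\rho\big(3T+|V-U|^2\big).
\]
If $\gamma\leq0$, then $\lambda\leq C$, and
\[
m\big(3S+|V-U|^2\big)=\av{|v-U|^2\lambda_ff}\leq C\rho T.
\]

(3) The conditions \eqref{cancel} say that $\lambda_f\G(f)=mT^{-3/2}p(\xi)$, where $p$ is as above with $\bar\xi=(V-U)/\sqrt T$ and $\sigma=S/T$. When $\gamma<0$, part (2) gives $|\bar\xi|^2+3\sigma\leq C$. All the assertions now follow from Lemma \ref{gauss}.
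\end{proof}

The following estimate combines the inequalities of \cite{PP}; see also \cite[Section 3]{PY}.

\begin{lemma}\label{PP}
Let $q>5$, and let $g\geq0$ have density $\rho>0$, bulk velocity $U$ and temperature $T$. Then
\[
\rho T^{-3/2}\big(1+|U|+\sqrt T\big)^q\leq C\|g\|_q.
\]
\end{lemma}
\begin{proof}
At least half of the mass lies in the ball $B=\{|v-U|\leq\sqrt{6T}\}$. Hence
\[
\rho T^{-3/2}\leq C\operatorname*{ess\,sup}_Bg.
\]
If $|U|\geq2\sqrt{6T}$, then $1+|v|\geq c(1+|U|+\sqrt T)$ on $B$, and we are done. Otherwise it remains to bound $\rho T^{(q-3)/2}$. Splitting at $|v|=\sqrt T$, we get
\[
3\rho T\leq\av{|v|^2g}\leq\rho T+C\|g\|_qT^{(5-q)/2},
\]
which gives $\rho T^{(q-3)/2}\leq C\|g\|_q$.
\end{proof}

The next lemma is our substitute for an upper bound on $S/T$.

\begin{lemma}\label{ratio}
Let $0<\gamma<2$ and $q>5+\gamma$. There is $K\geq1$ such that every admissible $f$ with $S\geq KE$ satisfies
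\[
\rho T^{(q-3)/2}\Big(\frac ST\Big)^{(q-5)/\gamma}\leq C\|f\|_q.
\]
\end{lemma}
\begin{proof}
Let $R\geq2\sqrt E$. On $\{|v-U|\leq R\}$ we have $\lambda_f\leq C(R/\sqrt T)^\gamma$. On the complement we have $\lambda_f\leq C|\xi|^\gamma$ and $|v|\geq|v-U|/2$. Therefore
\begin{align}\label{split}
\rho S\leq C\av{|v-U|^2\lambda_ff}\leq C_0\rho T\Big(\frac R{\sqrt T}\Big)^\gamma+C\|f\|_qT^{-\gamma/2}R^{5+\gamma-q}.
\end{align}
Fix $\kappa_0\in(0,1]$ with $C_0\kappa_0^\gamma\leq1/2$, put $K=4/\kappa_0^2$, and choose
\[
R=\kappa_0\sqrt T\,(S/T)^{1/\gamma}.
\]
Since $S\geq T$ and $\gamma<2$, we have $R\geq\kappa_0\sqrt S\geq2\sqrt E$, so this choice is allowed. The first term on the right of \eqref{split} is at most $\rho S/2$. We are left with
\[
\rho S\leq C\|f\|_qT^{(5-q)/2}(S/T)^{(5+\gamma-q)/\gamma},
\]
which is the assertion.
\end{proof}

\section{Solution space and approximate scheme}
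We begin with the estimate of the gain term.

\begin{proposition}\label{gain}
Let $q>5+\gamma_+$. There is a constant $C_*$ such that, for every admissible $f$ and all $v$,
\[
(1+|v|)^q\lambda_f\G(f)\leq\Big(C_*+\frac12\lambda_f\Big)\|f\|_q.
\]
\end{proposition}
\begin{proof}
We may assume $\|f\|_q<\infty$. Put $\mathcal K=\rho S^{-3/2}(1+|V|+\sqrt S)^q$. By \eqref{G1}, we have $\|\lambda_f\G(f)\|_q\leq C\mathcal K$.

\noindent(a) \textbf{The case $\gamma\leq0$.} The function $g=\lambda_ff$ has fields $(m,V,S)$ and satisfies $g\leq Cf$. Lemma \ref{PP} and $\rho\leq Cm$ give $\mathcal K\leq C\|f\|_q$, which is enough.

\noindent(b) \textbf{The case $\gamma>0$.} Write $s=S/T$. By Lemma \ref{equiv}, we have $s\geq c$ and $|V|\leq|U|+C\sqrt S$. Thus $\mathcal K\leq C(\mathcal K_1+\mathcal K_2)$, where
\[
\mathcal K_1=\rho S^{-3/2}\big(1+\sqrt E\big)^q,\qquad\mathcal K_2=\rho S^{(q-3)/2}.
\]
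Lemma \ref{PP} gives $\mathcal K_1\leq Cs^{-3/2}\|f\|_q$. If $S\leq KE$, then $\mathcal K_2\leq C\mathcal K_1$. If $S\geq KE$, Lemma \ref{ratio} gives
\[
\mathcal K_2\leq Cs^{\frac{q-3}2-\frac{q-5}\gamma}\|f\|_q=Cs^{\frac\gamma2-\kappa}\|f\|_q,\qquad\kappa=(q-5-\gamma)\Big(\frac1\gamma-\frac12\Big)>0.
\]
Using \eqref{G1} and \eqref{G2}, we conclude that
\begin{align*}
\|\lambda_f\G(f)\|_q&\leq C\big(s^{-3/2}+s^{\gamma/2-\kappa}\big)\|f\|_q,\\
\|\G(f)\|_q&\leq C\big(s^{-(3+\gamma)/2}+s^{-\kappa}\big)\|f\|_q.
\end{align*}
The second line shows that $\|\G(f)\|_q\leq\frac12\|f\|_q$ when $s$ exceeds some constant $s_1$. For $c\leq s\leq s_1$, the first line gives $\|\lambda_f\G(f)\|_q\leq C_*\|f\|_q$.
\end{proof}

In the rest of this section we make the assumptions of Theorem \ref{Unique}, and we allow constants to depend on the constant in \eqref{low}. For $\gamma\leq0$ the frequency is bounded. For $\gamma>0$, \eqref{low} gives
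\[
\nu_f\leq C\rho\big(\sqrt T+|U|+|v|\big)^\gamma\leq C\rho(1+E)(1+|v|)^\gamma.
\]
In both cases, therefore,
\begin{align}\label{nuup}
\nu_f\leq C\big(1+\|f\|_q\big)(1+|v|)^{\gamma_+}.
\end{align}

Fix $t_*>0$, and set
\[
C_1=C_*\sup A,\qquad B(t)=e^{C_1t}\|f_0\|_q.
\]
Choose $K_0$ such that $\nu_f\leq K_0(1+|v|)^{\gamma_+}$ whenever $\|f\|_q\leq B(t_*)$. Our solution space $\Omega$ consists of the measurable functions on $[0,t_*]\times\TT^3\times\R^3$ which satisfy, almost everywhere,
\begin{itemize}
\item[$(\mathcal A1)$] $(1+|v|)^qf(t,x,v)\leq B(t)$,
\item[$(\mathcal A2)$] $f(t,x,v)\geq f_0(x-tv,v)\exp\big(-K_0t(1+|v|)^{\gamma_+}\big)$.
\end{itemize}
It contains $f_0(x-tv,v)$. Since $\|f_0\|_q<\infty$, the lower bound in \eqref{data} remains true when the integral is restricted to a large ball. Hence $(\mathcal A2)$ gives a constant $\rho_*>0$ such that
\begin{align}\label{rholow}
\rho\geq\rho_*\quad\text{for all }f\in\Omega.
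\end{align}

We iterate the map $\Psi$ that sends $f\in\Omega$ to the solution $g$ of
\[
\partial_tg+v\cdot\nabla_xg+\nu_fg=\nu_f\G(f),\qquad g(0)=f_0.
\]
With the notation $h^\sharp(t,x,v)=h(t,x+tv,v)$, this solution is
\begin{align}\label{mild}
g^\sharp(t)=e^{-\int_0^t\nu_f^\sharp}f_0+\int_0^te^{-\int_s^t\nu_f^\sharp}\big(\nu_f\G(f)\big)^\sharp(s)\,ds.
\end{align}

\begin{proposition}\label{inv}
The map $\Psi$ sends $\Omega$ into itself.
\end{proposition}
\begin{proof}
The first term of \eqref{mild} gives $(\mathcal A2)$. By Proposition \ref{gain},
\[
(1+|v|)^q\nu_f\G(f)\leq(C_1+\nu_f)B=B'+\nu_fB.
\]
Inserting this in \eqref{mild}, we obtain
\[
(1+|v|)^qg^\sharp(t)\leq e^{-\int_0^t\nu_f^\sharp}B(0)+\int_0^t\frac d{ds}\Big(e^{-\int_s^t\nu_f^\sharp}B(s)\Big)ds=B(t).\qedhere
\]
\end{proof}

\section{Lipschitz continuity of the relaxation operator}
\begin{proposition}\label{Lip}
Let $5+\gamma_+<q'\leq q$. Let $f,g\geq0$ be functions of $v$ with $\|f\|_q,\|g\|_q\leq B_*$ and densities at least $\rho_*>0$. Then $(\rho_f,U_f,T_f)$ and $(m_f,V_f,S_f)$ lie in a fixed compact subset of $(0,\infty)\times\R^3\times(0,\infty)$, and
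\begin{gather}
c(1+|v|)^\gamma\leq\nu_f\leq C(1+|v|)^\gamma,\qquad ce^{-C|v|^2}\leq\G(f)\leq Ce^{-c|v|^2},\label{L1}\\
|\nu_f-\nu_g|\leq C(1+|v|)^\gamma\|f-g\|_{q'},\label{L2}\\
|\nu_f\G(f)-\nu_g\G(g)|\leq Ce^{-c|v|^2}\|f-g\|_{q'}.\label{L3}
\end{gather}
Here the compact set and the constants depend also on $A$, $q'$, $B_*$ and $\rho_*$.
\end{proposition}
\begin{proof}
We have $\rho_f(1+E_f)\leq CB_*$. Together with $\rho_f\geq\rho_*$, this bounds $\rho_f$, $U_f$ and $T_f$ from above. Lemma \ref{PP} bounds $T_f$ from below. It follows that $\lambda_f$ and $\nu_f$ are comparable to $(1+|v|)^\gamma$.

Consequently $m_f\geq c$ and $\|\lambda_ff\|_{q-\gamma_+}\leq C$, where $q-\gamma_+>5$. The same reasoning, applied to $\lambda_ff$, confines $(m_f,V_f,S_f)$ to a compact set. By Lemma \ref{equiv}(3), the parameters of $\G(f)$ stay in a compact set too. This proves \eqref{L1}.

Put $d=\|f-g\|_{q'}$, so that $\av{(1+|v|)^{2+\gamma_+}|f-g|}\leq Cd$. The fields are smooth functions of the moments as long as the density is positive. Hence
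\[
|\rho_f-\rho_g|+|U_f-U_g|+|T_f-T_g|\leq Cd.
\]
By (H1), the derivatives of $\lambda((v-U)/\sqrt T)$ in $U$ and $T$ are bounded by $C(1+|v|)^\gamma$ when $(U,T)$ ranges over a compact set. Thus $|\lambda_f-\lambda_g|\leq C(1+|v|)^\gamma d$, and \eqref{L2} follows from (H2). Next,
\[
\av{(1+|v|^2)|\lambda_ff-\lambda_gg|}\leq C\av{(1+|v|)^{2+\gamma}\big(|f-g|+d\,g\big)}\leq Cd.
\]
So $(m,V,S)$, and then the parameters of the two Gaussians, differ by at most $Cd$. The mean value theorem gives $|\G(f)-\G(g)|\leq Ce^{-c|v|^2}d$. Combining this with \eqref{L1} and \eqref{L2} proves \eqref{L3}.
\end{proof}

\section{Estimate on the energy of fast particles}
For admissible $f$ and $R>0$, define
\[
\tau_R(f)=\av{\lambda_f(|v|^2-R)_+f},\qquad\beta=1-\frac{\gamma_+}2\in(0,1].
\]

\begin{proposition}\label{tail}
For every admissible $f$ and every $R>0$,
\[
\av{\lambda_f(|v|^2-R)_+\big(\G(f)-f\big)}+c\min\{\tau_R(f),\rho R\}\leq C\rho R\,e^{-c(R/E)^\beta}.
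\]
\end{proposition}
\begin{proof}
Write $z=|v|^2$, $z_0=|V|^2+3S$ and $\delta=(E/R)^\beta$. Let $P$ denote the first term on the left, and put
\[
X_f=\av{\lambda_f\min\{z,R\}f},\qquad X_\G=\av{\lambda_f\min\{z,R\}\G(f)}.
\]
Since $(z-R)_+=z-\min\{z,R\}$, the cancellation \eqref{cancel} gives
\begin{align}\label{PX}
P=X_f-X_\G.
\end{align}

\noindent(a) \textbf{Upper bound for $X_f$.} We claim that
\begin{align}\label{Xf}
X_f\leq C_2\rho R\delta\qquad\text{if }\delta\leq1.
\end{align}
First, $\av{\min\{z,R\}f}\leq3\rho E\leq3\rho R\delta$. This settles the case $\gamma\leq0$. For $\gamma>0$, we use H\"older's inequality and $\min\{z,R\}^{1/\beta}\leq R^{1/\beta-1}z$ to get
\[
\av{|\xi|^\gamma\min\{z,R\}f}\leq\av{|\xi|^2f}^{1-\beta}\big(R^{1/\beta-1}\av{zf}\big)^\beta\leq3\rho R\delta.
\]
Since $\lambda_f\leq C(1+|\xi|^\gamma)$, the claim follows.

\noindent(b) \textbf{Bounds for the target.} Let $\mathbb E$ denote the expectation with respect to the probability density $\lambda_f\G(f)/m$. We have $\mathbb Ez=z_0$. By \eqref{G1} and
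\[
\frac z{z_0}\leq2+\frac{2|v-V|^2}{3S},
\]
we also have $\mathbb Ee^{cz/z_0}\leq C$. The inequality $(z-R)_+\leq c^{-1}z_0e^{c(z-R)/z_0}$ then gives
\begin{align}\label{Gtail}
\av{\lambda_f(z-R)_+\G(f)}\leq C\rho z_0e^{-cR/z_0}.
\end{align}
Moreover, $\mathbb Ez^2\leq Cz_0^2$. Since $z\leq\min\{z,Lz_0\}+z^2/(Lz_0)$, there is a constant $L\geq1$ such that $\mathbb E\min\{z,Lz_0\}\geq z_0/2$. Finally,
\[
\min\{z,R\}\geq\min\Big\{1,\frac R{Lz_0}\Big\}\min\{z,Lz_0\},
\]
and therefore
\begin{align}\label{XG}
X_\G\geq c_2\rho\min\{z_0,R\}.
\end{align}

\noindent(c) \textbf{Conclusion.} Let $K=\max\{1,2C_2/c_2\}$. There are three cases.

If $\delta\geq1/K$, we use $P\leq X_f\leq mR$. The left side of the asserted inequality is then at most $C\rho R$. This suffices, because $(R/E)^\beta\leq K$.

If $\delta<1/K$ and $z_0\geq K\delta R$, then $\min\{z_0,R\}\geq K\delta R$. By \eqref{Xf} and \eqref{XG}, we have $X_\G\geq2X_f$. Since $\tau_R(f)\leq mz_0$, \eqref{PX} gives
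\[
P\leq-\frac{c_2}2\rho\min\{z_0,R\}\leq-c\min\{\tau_R(f),\rho R\}.
\]

If $\delta<1/K$ and $z_0<K\delta R$, then $z_0<R$, and \eqref{Gtail} gives
\[
P+\tau_R(f)\leq C\rho R\,e^{-c/(K\delta)}.
\]
The assertion holds in all three cases.
\end{proof}

We shall use the proposition through the convex weights
\[
\Phi_R(z)=\frac1R\int_0^R(z-r)_+dr=\begin{cases}z^2/2R,&0\leq z\leq R,\\ z-R/2,&z\geq R.\end{cases}
\]

\begin{lemma}\label{weights}
For every admissible $f$ and every $R>0$,
\begin{align}\label{W1}
\av{\lambda_f\Phi_R(|v|^2)\big(\G(f)-f\big)}+c\min\{\tau_R(f),\rho R\}\leq C\av{\Phi_R(|v|^2)f}.
\end{align}
If $k>2$ and $\av{|v|^{k+\gamma_+}f}<\infty$, then
\begin{align}\label{W2}
\av{\lambda_f|v|^k\big(\G(f)-f\big)}\leq C\av{|v|^kf}.
\end{align}
\end{lemma}
\begin{proof}
We average Proposition \ref{tail}, with $r$ in place of $R$, over $r\in(0,R)$. Since $\tau_r(f)$ is nonincreasing in $r$, the average of $\min\{\tau_r(f),\rho r\}$ is at least $\frac14\min\{\tau_R(f),\rho R\}$. On the right side,
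\[
\frac\rho R\int_0^Rre^{-c(r/E)^\beta}dr\leq C\rho\min\Big\{\frac{E^2}R,E\Big\}\leq2C\rho\,\Phi_R(E)\leq2C\av{\Phi_R(|v|^2)f},
\]
by Jensen's inequality. This proves \eqref{W1}.

For \eqref{W2}, we use the identity
\[
z^{k/2}=\frac k2\Big(\frac k2-1\Big)\int_0^\infty(z-r)_+r^{k/2-2}dr.
\]
Integrating Proposition \ref{tail} against $r^{k/2-2}dr$ bounds the left side of \eqref{W2} by $C\rho E^{k/2}$. By Jensen's inequality this is at most $C\av{|v|^kf}$.
\end{proof}

\section{Proof of the main theorems}
\subsection{Proof of Theorem \ref{Unique}}
In this proof, constants may depend on $A$, $f_0$ and $t_*$. Fix $q'$ with $5+\gamma_+<q'<q$. For $\Lambda>0$, the space $\Omega$ is complete for the distance
\[
d_\Lambda(f,g)=\operatorname*{ess\,sup}_{0\leq t\leq t_*}e^{-\Lambda t}\|f(t)-g(t)\|_{q'}.
\]
For $f,g\in\Omega$, the difference $h=\Psi f-\Psi g$ vanishes at $t=0$ and solves
\[
\partial_th+v\cdot\nabla_xh+\nu_fh=\nu_f\G(f)-\nu_g\G(g)-(\nu_f-\nu_g)\Psi g.
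\]
By \eqref{rholow} and Propositions \ref{inv} and \ref{Lip}, the right side is bounded by
\[
C(1+|v|)^{\gamma-q}e^{\Lambda t}d_\Lambda(f,g),
\]
and $\nu_f\geq c(1+|v|)^\gamma$. Integrating along characteristics, we find
\begin{align}\label{contr}
d_\Lambda(\Psi f,\Psi g)\leq C\sup_v\frac{(1+|v|)^{\gamma-(q-q')}}{\Lambda+c(1+|v|)^\gamma}\;d_\Lambda(f,g).
\end{align}
Since $q'<q$, the supremum tends to zero as $\Lambda\to\infty$. Hence $\Psi$ is a contraction for large $\Lambda$. Its fixed point $f$ is a weak solution on $[0,t_*]$, and it satisfies (3) by $(\mathcal A1)$. The bounds on the fields are those of Proposition \ref{Lip}.

Now let $f$ and $g$ be any two weak solutions whose norms $\|\cdot\|_q$ are bounded on $[0,t_*]$. By \eqref{nuup} their frequencies are locally bounded, so each of them is given by the formula \eqref{mild}. They therefore satisfy $(\mathcal A2)$ with some constant $K_0$, and their densities are bounded from below. The estimate \eqref{contr} applies to them and gives $f=g$. As $t_*$ is arbitrary, the solution is global and unique.

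Since $q>5+\gamma_+$, the functions $(1+|v|^2)\nu_ff$ and $(1+|v|^2)\nu_f\G(f)$ are integrable. The conservation laws thus follow from \eqref{cancel}. By \eqref{mild}, \eqref{L1} and $\gamma_+<2$, we have $f\geq ct\,e^{-C|v|^2}$ on $[0,t_*]$, so that
\[
|\ln f|\leq C\big(1+|v|^2+|\ln t|\big).
\]
Hence $\nu_f(\G(f)-f)(1+\ln f)$, the derivative of $f\ln f$ along characteristics, is integrable on $(0,t_*)\times\TT^3\times\R^3$. Integrating it and using \eqref{cancel} gives (2) with equality. \qed

\subsection{Proof of Theorem \ref{Exist}}
We use the averaging lemma in the following form \cite{DL,GLPS}. Let $Q=(0,t_*)\times\TT^3$. If $g_n$ and $(\partial_t+v\cdot\nabla_x)g_n$ stay in weakly compact subsets of $L^1(Q\times\R^3)$, then $\av{\varphi g_n}$ is relatively compact in $L^1(Q)$ for each $\varphi\in C_c(\R^3)$.

\medskip\noindent\textbf{Step 1: Approximate solutions.} Set $A_n=\min\{A,n\rho T^{\gamma/2}\}$ if $\gamma>0$, and $A_n=A$ otherwise. Set
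\[
f_0^n=\min\{f_0,n\}\mathbf 1_{|v|\leq n}+\frac1ne^{-|v|^2}.
\]
Theorem \ref{Unique} applies to $A_n$ and $f_0^n$ for every $q>5+\gamma_+$. By uniqueness, the resulting solution $f^n$ is the same for all $q$. We write $\nu^n$, $\G^n$, $\rho^n$, and so on, for the associated quantities, and $A^n=A_n(\rho^n,T^n)$.

Since $f_0^n\leq f_0+e^{-|v|^2}$, the mass, momentum, energy and entropy of $f_0^n$ converge to those of $f_0$ by dominated convergence. The conservation laws and the entropy identity, together with $-f\ln f\leq|v|^2f+e^{-|v|^2}$, give
\begin{align}\label{U1}
\sup_{t\geq0}\int_{\TT^3}\av{f^n\big(1+|v|^2+|\ln f^n|\big)}dx+\int_0^\infty\!\!\int_{\TT^3}D(f^n)\,dxdt\leq C_{f_0}.
\end{align}
The estimates (3) and (4) hold for $f^n$ with constants independent of $n$. For (3) this is because $\sup A_n\leq\sup A$. For (4) it follows from \eqref{W2} and Gronwall's inequality.

Fix $t_*>0$. Multiplying the equation by $\Phi_R(|v|^2)$ and using \eqref{W1} and Gronwall's inequality, we get
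\begin{align}\label{U2}
\sup_{t\leq t_*}\int_{\TT^3}\av{\Phi_R(|v|^2)f^n}dx+\int_QA^n\min\{\tau_R(f^n),\rho^nR\}\,dxdt\leq\omega(R),
\end{align}
where
\[
\omega(R)=Ce^{Ct_*}\int_{\TT^3}\av{\Phi_R(|v|^2)\big(f_0+e^{-|v|^2}\big)}dx.
\]
The function $\omega$ does not depend on $n$. It tends to zero as $R\to\infty$, because $\Phi_R(z)\leq z$ and $\Phi_R(z)\to0$. Since $z\mathbf 1_{z\geq R}\leq2\Phi_R(z)$, the energy carried by large velocities is small, uniformly in $n$ and $t\leq t_*$.

\medskip\noindent\textbf{Step 2: Weak compactness.} By \eqref{U1} and the Dunford--Pettis theorem, $f^n$ is weakly relatively compact in $L^1(Q\times\R^3)$. So is $f^n(t)$ in $L^1(\TT^3\times\R^3)$, for each $t$. For any $L>1$,
\[
\nu^nf^n\leq CL^{\gamma_+}f^n+CL^{\gamma_+-2}|\xi^n|^2f^n,\qquad\xi^n=\frac{v-U^n}{\sqrt{T^n}}.
\]
As $\av{|\xi^n|^2f^n}=3\rho^n$ and $\gamma_+<2$, the last term is uniformly small in $L^1$ for large $L$. Hence $\nu^nf^n$ is weakly relatively compact. The same is true of $\nu^n\G^n$, by \eqref{U1} and the inequality
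\[
\nu^n\G^n\leq L\nu^nf^n+\frac{1}{\ln L}\,\nu^n(f^n-\G^n)\ln\frac{f^n}{\G^n}.
\]

Since $\av{\nu^n\G^n}=\av{\nu^nf^n}\leq C\rho^n$, the maps $t\mapsto(f^n)^\sharp(t)\in L^1$ are uniformly Lipschitz. After passing to a subsequence, $f^n(t)\rightharpoonup f(t)$ in $L^1$ for every $t$. The limit is nonnegative, lies in $C([0,t_*];L^1)$, and satisfies $f(0)=f_0$.

\medskip\noindent\textbf{Step 3: Convergence of the ordinary fields.} By the averaging lemma and \eqref{U2}, we have $\av{\varphi f^n}\to\av{\varphi f}$ in $L^1(Q)$ for $\varphi\in C_c(\R^3)$ and for $\varphi=1,v,|v|^2$. We use a countable dense family in $C_c(\R^3)$ and pass to a further subsequence. Then, for almost every $(t,x)$, this convergence holds pointwise for all such $\varphi$ at once.

Let $Q_+=\{(t,x)\in Q:\rho>0\}$. On $Q_+$ we have $T>0$, because $f(t,x,\cdot)$ is a nonzero integrable function. Thus, almost everywhere on $Q_+$,
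\[
(\rho^n,U^n,T^n)\to(\rho,U,T),\qquad A^n\to A(\rho,T)>0,
\]
and $\lambda_{f^n}\to\lambda_f$ locally uniformly in $v$.

\medskip\noindent\textbf{Step 4: Convergence of the weighted fields.} Let $\phi=(1,v,|v|^2)$. For $R\geq1$, take $\chi_R\in C_c(\R^3;[0,1])$ equal to $1$ on $\{|v|^2\leq2R\}$. By Step 3,
\begin{align}\label{trunc}
\av{\lambda_{f^n}\phi\chi_Rf^n}\to\av{\lambda_f\phi\chi_Rf}\quad\text{almost everywhere on }Q_+.
\end{align}
The remainder satisfies
\begin{align}\label{rem}
\av{\lambda_{f^n}|\phi|(1-\chi_R)f^n}\leq C\tau_R(f^n).
\end{align}

We first show that the limit is admissible. Define $\tau_R(f)\in[0,\infty]$ on $Q_+$ by the same formula as before. Step 3 gives $\tau_R(f)\leq\liminf_n\tau_R(f^n)$. By Fatou's lemma and \eqref{U2},
\[
\int_{Q_+}A(\rho,T)\min\{\tau_R(f),\rho R\}\,dxdt\leq\omega(R).
\]
At a point of $Q_+$ where the energy is finite but $f$ is not admissible, $\tau_R(f)=\infty$ for all $R$. If such points had positive measure, the left side would tend to infinity with $R$. Hence $f$ is admissible almost everywhere on $Q_+$. In particular, the right side of \eqref{trunc} tends to $\av{\lambda_f\phi f}$ almost everywhere as $R\to\infty$.

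Let $\eta>0$. By Egorov's theorem there are $Q_\eta\subset Q_+$ with $|Q_+\setminus Q_\eta|<\eta$, and $c_\eta>0$, such that $A^n\geq c_\eta$ and $\rho^n\geq c_\eta$ on $Q_\eta$ for all large $n$. For those $n$ and $R\geq1/c_\eta$, \eqref{U2} gives
\[
\int_{Q_\eta}\min\{\tau_R(f^n),1\}\,dxdt\leq\frac{\omega(R)}{c_\eta}.
\]
Combining this with \eqref{trunc} and \eqref{rem}, we let $n\to\infty$, then $R\to\infty$, and finally $\eta\to0$. We find that $\av{\lambda_{f^n}\phi f^n}\to\av{\lambda_f\phi f}$ in measure on $Q_+$. Along a subsequence, therefore,
\[
(m^n,V^n,S^n)\to(m,V,S)\quad\text{almost everywhere on }Q_+,
\]
with $m>0$ and $S>0$.

\medskip\noindent\textbf{Step 5: Passage to the limit.} By Steps 3 and 4 and Lemma \ref{equiv}(3), we have $\nu^n\to\nu_f$ and $\G^n\to\G(f)$ almost everywhere on $Q_+\times\R^3$. With the weak compactness of Step 2, Vitali's theorem gives $\nu^n\G^n\to\nu_f\G(f)$ in $L^1(Q_+\times\R^3)$.

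By Egorov's theorem, $Q_+\times\R^3$ is exhausted, up to a null set, by sets of finite measure on which $\nu_f$ is bounded and $\nu^n\to\nu_f$ uniformly. On each of them $\nu^nf^n\rightharpoonup\nu_ff$. By Step 2, this convergence holds on all of $Q_+\times\R^3$. On $(Q\setminus Q_+)\times\R^3$, both $\nu^nf^n$ and $\nu^n\G^n$ have $L^1$ norm at most $C\int_{Q\setminus Q_+}\rho^n\,dxdt$, which tends to zero.

Thus $f$ is a weak solution on $[0,t_*]$. A diagonal argument gives a global one.

It remains to verify (1)--(4). By \eqref{U2}, the moments of $f^n$ of order at most two converge weakly to those of $f$, which proves (1). The entropy is weakly lower semicontinuous on sets of bounded mass and energy. Also $D(f)=\av{j(\nu_ff,\nu_f\G(f))}$, where $j(a,b)=(a-b)\ln(a/b)$ is nonnegative, convex and lower semicontinuous. This proves (2). The bounds in (3) and (4) pass to weak limits. If a moment of order $k>3$ is bounded, the energy flux converges weakly too, and the local conservation of energy follows. \qed

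\section{When the hypotheses fail}
We have not obtained global solutions for the unbounded physical prefactor $A=\rho T^{\gamma/2}$. Our estimates do show how a solution could break down in that case.

\begin{proposition}
Let $0\leq\gamma<2$, assume \textup{(H1)}, and take $A=\rho T^{\gamma/2}$. Let $q>5+\gamma$, and let $f_0\geq0$ satisfy \eqref{data}. Then there is $t_*\in(0,\infty]$ such that \eqref{BGK} has a unique solution on $[0,t_*)$ with $\|f(t)\|_q$ locally bounded, and
\[
t_*<\infty\quad\Longrightarrow\quad\int_0^{t_*}\big\|\rho T^{\gamma/2}(t)\big\|_{L^\infty(\TT^3)}\,dt=\infty.
\]
\end{proposition}
\begin{proof}
Let $f_K$ be the global solution of Theorem \ref{Unique} for the prefactor $A_K=\min\{A,K\}$. Put $N_K(t)=\sup_{s\leq t}\|f_K(s)\|_q$, and let $a_K(t)$ be the essential supremum in $x$ of $A_K$ along $f_K$. Duhamel's formula from time $t_0$ and Proposition \ref{gain} give, after absorbing $N_K(t)/2$,
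\begin{align}\label{BKM}
N_K(t)\leq2N_K(t_0)+2C_*\int_{t_0}^ta_KN_K\,ds.
\end{align}
Moreover $\rho T^{\gamma/2}\leq C\|f\|_q$, so $a_K\leq CN_K$. These constants do not depend on $K$. Hence $N_K(t)\leq4N_K(t_0)$ for $0\leq t-t_0\leq c/N_K(t_0)$.

Let $t_*$ be the supremum of the times $t$ for which $\limsup_{K\to\infty}N_K(t)<\infty$. Then $t_*>0$. On each compact subinterval of $[0,t_*)$ the cutoff is inactive for large $K$. By Theorem \ref{Unique}, $f_K$ is then independent of $K$ and is the unique solution $f$.

Suppose that $t_*$ and the integral are both finite. By \eqref{BKM} and Gronwall's inequality, $\|f(t)\|_q\leq N_*$ on $[0,t_*)$ for some $N_*$. Then $f_K=f$ on $[0,t_*)$ for all large $K$. It follows that $N_K\leq4N_*$ up to a time larger than $t_*$ and independent of $K$. This contradicts the definition of $t_*$.
\end{proof}

The lower bound on $\gamma$ cannot be lowered, because for $\gamma<-5$ the target may not exist. This resembles the degeneracy found by Junk \cite{Junk} in maximum entropy closures. To see it, let $\lambda(\xi)=(1+|\xi|^2/\varepsilon^2)^{\gamma/2}$ with $\gamma<-5$. Take a radial $f$ with $T=1$ supported in $\{1\leq|v|\leq2\}$, so that $V=0$ and $3S\geq1$. Since $\lambda$ is even, a target with $V=0$ must have $w=0$. Multiplying $\lambda$ by a radially decreasing function decreases the mean of $|\xi|^2$. Hence
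\[
3S\leq\frac{\int|\xi|^2\lambda\,d\xi}{\int\lambda\,d\xi}=C_\gamma\varepsilon^2,
\]
which is false for small $\varepsilon$.

At $\gamma=2$, the exponents $\kappa$ in Proposition \ref{gain} and $\beta$ in Proposition \ref{tail} both vanish, and our argument stops. It also uses $\lambda(0)>0$. Some of the profiles employed in \cite{MS} grow at least quadratically or vanish at the origin, and we make no claim for them. Finally, for $\gamma>0$ without \eqref{low}, we do not know whether the solutions of Theorem \ref{Exist} can develop vacuum, or whether they are unique.

\section{Appendix: Weighted Gaussians}
We prove Lemma \ref{gauss}.

\medskip\noindent$\bullet$ \textbf{A pointwise bound.} Suppose that $\gamma\geq0$, or that $\gamma<0$ and $\theta\leq\theta_1$. In the second case the constants may depend on $\theta_1$. We claim that
\begin{align}\label{pw}
p(\xi)\leq C\theta^{-3/2}e^{-|\xi-w|^2/4\theta}.
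\end{align}
Put $\ell=(1+|w|+\sqrt\theta)^\gamma$. In both cases (H1) gives
\[
\lambda(\xi)\leq C\ell\Big(1+\frac{|\xi-w|}{\sqrt\theta}\Big)^{|\gamma|}.
\]
On the half shell
\[
\big\{\sqrt\theta\leq|\xi-w|\leq2\sqrt\theta,\ (\xi-w)\cdot w\geq0\big\},
\]
the quantity $1+|\xi|$ is comparable to $1+|w|+\sqrt\theta$, so $\lambda\geq c\ell$ there. Hence $Z\geq c\ell\theta^{3/2}$, and \eqref{pw} follows.

From \eqref{pw} we get $|\bar\xi-w|^2+\sigma\leq C\theta$. Half of the mass of $p$ lies within distance $\sqrt{6\sigma}$ of $\bar\xi$, so \eqref{pw} also gives $\sigma\geq c\theta$. Thus
\begin{align}\label{comp}
c\theta\leq\sigma\leq C\theta,\qquad|\bar\xi-w|^2\leq C\sigma.
\end{align}
Together, \eqref{pw} and \eqref{comp} give the first inequality in (2). For $\gamma\geq0$ we have $Z\geq c\theta^{(3+\gamma)/2}$, which gives the second.

\medskip\noindent$\bullet$ \textbf{An upper bound for $\theta$ when $\gamma<0$.} To finish (2), we show that $\int|\xi|^2p\,d\xi\leq K$ implies $\theta\leq\theta_1(K)$. Let $r=\sqrt{2K}$, so that the ball $B_r$ carries at least half of the mass of $p$. We may assume $\sqrt\theta\geq\max\{1,2r\}$. With $b=w/\theta$, the function $p/\lambda$ is a constant multiple of
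\[
\exp\Big(b\cdot\xi-\frac{|\xi|^2}{2\theta}\Big).
\]
The exponent is at most $|b|r$ on $B_r$. It is at least $|b|r-2$ on
\[
\Sigma=\big\{\sqrt\theta\leq|\xi|\leq2\sqrt\theta,\ b\cdot\xi\geq|b||\xi|/2\big\}.
\]
Therefore
\[
\inf_\Sigma\frac p\lambda\geq e^{-2}\sup_{B_r}\frac p\lambda\geq\frac{e^{-2}}{2\int_{B_r}\lambda\,d\xi}=:c_K,
\]
and
\[
K\geq c_K\int_\Sigma|\xi|^2\lambda\,d\xi\geq c\,c_K\theta^{(5+\gamma)/2}.
\]
Since $\gamma>-5$, this bounds $\theta$.

\medskip\noindent$\bullet$ \textbf{Invertibility.} Use the variables $(b,\alpha)=(w/\theta,-1/2\theta)\in\R^3\times(-\infty,0)$. The vector $\int(\xi,|\xi|^2)p\,d\xi$ is the gradient of the smooth function
\[
(b,\alpha)\mapsto\ln\int_{\R^3}\lambda(\xi)e^{b\cdot\xi+\alpha|\xi|^2}d\xi.
\]
Its Hessian is the covariance matrix of $(\xi,|\xi|^2)$ under $p$, which is positive definite. As the domain is convex, $(w,\theta)\mapsto(\bar\xi,\sigma)$ is an injective local diffeomorphism.

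If $(\bar\xi,\sigma)$ stays in a compact set, then so does $(w,\theta)$, by the previous step and \eqref{comp}. The image is therefore both open and closed in the connected set $\R^3\times(0,\infty)$. This proves (1). \qed

\begin{thebibliography}{99}
\bibitem{ALPP} P. Andries, P. Le Tallec, J.-P. Perlat, B. Perthame, \emph{The Gaussian-BGK model of Boltzmann equation with small Prandtl number}, Eur. J. Mech. B Fluids \textbf{19} (2000), 813--830.
\bibitem{BKLY} G.-C. Bae, G. Ko, D. Lee, S.-B. Yun, \emph{Large amplitude problem of BGK model: relaxation to quadratic nonlinearity}, arXiv:2301.09857.
\bibitem{BGK} P. L. Bhatnagar, E. P. Gross, M. Krook, \emph{A model for collision processes in gases. I}, Phys. Rev. \textbf{94} (1954), 511--525.
\bibitem{BP} F. Bouchut, B. Perthame, \emph{A BGK model for small Prandtl number in the Navier--Stokes approximation}, J. Stat. Phys. \textbf{71} (1993), 191--207.
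\bibitem{Cer} C. Cercignani, \emph{The method of elementary solutions for kinetic models with velocity-dependent collision frequency}, Ann. Physics \textbf{40} (1966), 469--481.
\bibitem{CS} Y.-P. Choi, S. Song, \emph{Global large-data solutions for the BGK equation with physical collision frequency in a slab}, arXiv:2610.08658.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, \emph{On the Cauchy problem for Boltzmann equations: global existence and weak stability}, Ann. of Math. \textbf{130} (1989), 321--366.
\bibitem{GLPS} F. Golse, P.-L. Lions, B. Perthame, R. Sentis, \emph{Regularity of the moments of the solution of a transport equation}, J. Funct. Anal. \textbf{76} (1988), 110--125.
\bibitem{H1} J. Haack, C. Hauck, C. Klingenberg, M. Pirner, S. Warnecke, \emph{A consistent BGK model with velocity-dependent collision frequency for gas mixtures}, J. Stat. Phys. \textbf{184} (2021), Paper No. 31.
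\bibitem{H2} J. Haack, C. Hauck, C. Klingenberg, M. Pirner, S. Warnecke, \emph{Numerical schemes for a multi-species BGK model with velocity-dependent collision frequency}, J. Comput. Phys. \textbf{473} (2023), 111729.
\bibitem{Hol} L. H. Holway, \emph{New statistical models for kinetic theory: methods of construction}, Phys. Fluids \textbf{9} (1966), 1658--1673.
\bibitem{Junk} M. Junk, \emph{Domain of definition of Levermore's five-moment system}, J. Stat. Phys. \textbf{93} (1998), 1143--1167.
\bibitem{Lee} D. Lee, \emph{Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations}, arXiv:2611.23902.
\bibitem{MS} L. Mieussens, H. Struchtrup, \emph{Numerical comparison of Bhatnagar--Gross--Krook models with proper Prandtl number}, Phys. Fluids \textbf{16} (2004), 2797--2813.
\bibitem{Mis} S. Mischler, \emph{Uniqueness for the BGK-equation in $\R^N$ and rate of convergence for a semi-discrete scheme}, Differential Integral Equations \textbf{9} (1996), 1119--1138.
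\bibitem{MW} S. Mischler, B. Wennberg, \emph{On the spatially homogeneous Boltzmann equation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{16} (1999), 467--501.
\bibitem{PY} Sa Jun Park, S.-B. Yun, \emph{Cauchy problem for the ellipsoidal BGK model for polyatomic particles}, J. Differential Equations \textbf{266} (2019), 7678--7708.
\bibitem{SPY} Sungsu Park, S.-B. Yun, \emph{The Boltzmann-BGK model with nontrivial collision frequency near vacuum}, arXiv:2609.24600.
\bibitem{Per} B. Perthame, \emph{Global existence to the BGK model of Boltzmann equation}, J. Differential Equations \textbf{82} (1989), 191--205.
\bibitem{PP} B. Perthame, M. Pulvirenti, \emph{Weighted $L^\infty$ bounds and uniqueness for the Boltzmann BGK model}, Arch. Rational Mech. Anal. \textbf{125} (1993), 289--295.
\bibitem{Pov} A. Ya. Povzner, \emph{On the Boltzmann equation in the kinetic theory of gases}, Mat. Sb. \textbf{58} (1962), 65--86.
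\bibitem{St} H. Struchtrup, \emph{The BGK-model with velocity-dependent collision frequency}, Contin. Mech. Thermodyn. \textbf{9} (1997), 23--31.
\bibitem{Yun} S.-B. Yun, \emph{Classical solutions for the ellipsoidal BGK model with fixed collision frequency}, J. Differential Equations \textbf{259} (2015), 6009--6037.
\end{thebibliography}

\end{document}
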